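\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Z}{Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Ad}{\mathbf A(d)}
\newcommand{\Bd}{\mathbf B(d)}
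\newcommand{\Ai}{\mathbf A(\infty)}

\title{The McKay Conjecture: a short proof of the last step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cabanes and Sp\"ath completed the proof of McKay's conjecture by verifying two local conditions, $\Ad$ and $\Bd$, for the finite spin groups of types $\mathrm D$ and ${}^2\mathrm D$. We give a much shorter verification, and with it a simpler proof of McKay's equality and of its inductive form for all finite groups and all primes. The classification of finite simple groups and the earlier results on which their paper builds are still used.

We work in a Clifford algebra, where a suitable Frobenius endomorphism centralizes explicit generators of the relative Weyl group of a Sylow $d$-torus. The required extensions of characters can then be written down, with no distinction between regular and non-regular $d$.
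\end{abstract}

\section{Introduction}

Our subject is the following theorem, conjectured by McKay \cite{MK72} and proved by Cabanes and Sp\"ath \cite{CS26}. We write $\Irr_{\ell'}(X)$ for the set of irreducible complex characters of $X$ of degree prime to $\ell$.

\begin{theo}\label{thA}
If $\ell$ is a prime and $S$ is a Sylow $\ell$-subgroup of a finite group $X$, then
\[|\Irr_{\ell'}(X)|=|\Irr_{\ell'}(\mathrm N_X(S))|.\]
\end{theo}

\subsection{The reduction and earlier work}

Isaacs, Malle and Navarro \cite{IMN07} reduced Theorem \ref{thA} to an \emph{inductive McKay condition} on simple groups. By Rossi \cite{Ro23}, that condition also gives the stronger result of \cite{CS26}, in which $\geq_c$ is the central order relation on character triples \cite[Def.~10.14]{N}.

\begin{theo}\label{thB}
Keep $X$, $\ell$, $S$ as above and let $\Gamma=\mathrm{Aut}(X)_S$. There is a $\Gamma$-equivariant bijection $\Omega\colon\Irr_{\ell'}(X)\to\Irr_{\ell'}(\mathrm N_X(S))$ with
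\[(X\rtimes\Gamma_\chi,X,\chi)\geq_c(\mathrm N_X(S)\rtimes\Gamma_\chi,\mathrm N_X(S),\Omega(\chi))\quad\text{for all }\chi\in\Irr_{\ell'}(X).\]
\end{theo}

By 2019 the inductive condition was known outside types $\mathrm D$ and ${}^2\mathrm D$. For groups of Lie type it follows from a global condition $\Ai$ and two local conditions $\Ad$, $\Bd$, recalled in Section \ref{sLie}. Sp\"ath \cite{S25} then proved $\Ai$. What remained for \cite{CS26} was the local problem, which we solve in the following form.

\begin{theo}\label{thC}
The groups $\Spin^{\pm}_{2l}(q)$, $l\geq4$, satisfy $\Ad$ and $\Bd$ for every $d\geq1$.
\end{theo}

The solution in \cite[Ch.~3--6]{CS26} distinguishes three situations for $d\geq3$. Cyclic Sylow subgroups are handled by block theory. The so-called doubly regular $d$ are handled through an embedding into type $\mathrm B_l$. For the other $d$, an overgroup $M$ of type $\mathrm D_{l_1}\times\mathrm D_{l_2}$ is introduced. The characters of its two factors are sorted into three kinds by means of an equivariant Jordan decomposition, the possible pairs are examined, and the outcome is carried to the local subgroup by character triples.

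\subsection{The present paper}

We start from the same published results as \cite{CS26}, stated in Section \ref{sLie}, and use no result of \cite{CS26} itself. The simplification concerns the step made in that paper. The earlier steps, and their dependence on the classification, are unchanged.

Our proof of Theorem \ref{thC} needs none of the constructions just listed. Let $C$ be the finite centralizer of a Sylow $d$-torus. By Proposition \ref{crit}, it is enough to extend suitable characters of $C$, and the characters of certain relative Weyl groups. Three observations make this easy.
\begin{enumerate}
\item The Frobenius endomorphism can be chosen to centralize a group that covers the relative Weyl group and meets $C$ only in elements acting by signs (Chapter \ref{cPin}).
\item For a character that is non-trivial on $-1$, the stabilizer essentially contains no anticommuting generators. For the other characters the signs can be factored out (Chapter \ref{cExt}).
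\item The relative Weyl groups are products of groups $G(m,1,n)$ and $G(m,2,n)$. The one other possibility is excluded by looking at conjugacy classes of $\SO^\pm_{2r}(q)$ (Chapter \ref{cWeyl}).
\end{enumerate}

Several ingredients are due to others. Proposition \ref{crit} adapts the criteria of \cite[Thm~4.3]{CS17b}, \cite[Thms~4.2, 4.3]{CS19} and \cite[\S4.A]{CS26}; see \cite[\S4]{BS20} for an earlier criterion with non-abelian $C$. Supplements inside extended Weyl groups were used for such problems in \cite{S10a,S10b}, and the value of a character on the kernel of $\Spin\to\SO$ already plays a role in \cite{CS26}. Our transversal is that of \cite[\S6.B]{CS26}, where its extendibility is deduced from the analysis of $M$. Lemmas \ref{SO} and \ref{wr} take the places of \cite[Ch.~3]{CS26} and \cite[\S4.D]{CS26}.

\section{Background results}

\subsection{Characters and extensions}

Stabilizers are denoted by subscripts, induced characters by exponents, and $[x,y]=xyx^{-1}y^{-1}$. An \emph{$H$-transversal} is a set of representatives of the $H$-orbits. \emph{Maximal extendibility} holds for $M\unlhd H$ if every $\mu\in\Irr(M)$ extends to $H_\mu$. For $H$ finite and $H/M$ abelian, this means that irreducible characters of $H$ have multiplicity-free restrictions to $M$. Some of our groups are extensions of a finite group by $\mathbb Z$. Their characters are those of finite-dimensional complex representations.

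The next facts are standard, see \cite[8.16, 11.22, 11.31]{Is}, \cite[Lem.~4.1]{S10b} and \cite[Ch.~10]{N}.

\begin{lem}\label{ext}
Let $M\unlhd H$ with $M$ finite, and let $\mu\in\Irr(M)$.
\begin{enumerate}
\item[(a)] If $H/M\Z(H)$ is cyclic, then $\mu$ extends to $H_\mu$.
\item[(b)] If $H=MQ$, and $\mu|_{M\cap Q}$ is irreducible and extends to $Q_\mu$, then $\mu$ extends to $H_\mu$.
\item[(c)] If the members of an $H$-stable set $\mathcal X\subseteq\Irr(M)$ extend to their stabilizers, then the members of $\mathcal X^n\subseteq\Irr(M^n)$ extend to their stabilizers in $H\wr\mathcal S_n$.
\item[(d)] Let $H$ be finite. Then $\mu$ extends to $H_\mu$ if, for each prime $s$, it extends to the preimage of a Sylow $s$-subgroup of $H_\mu/M$. The latter is automatic when $s\nmid|M|$.
\end{enumerate}
\end{lem}

We also use the usual commutator pairing of Clifford theory. Let $\rho$ afford $\mu$. For $x\in H_\mu$ choose a matrix $P_x$ with $\rho(xgx^{-1})=P_x\rho(g)P_x^{-1}$ for all $g\in M$. If $x,y\in H_\mu$ and $[x,y]\in M$, Schur's lemma defines a scalar $\beta_\mu(x,y)$ by
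\[\rho([x,y])=\beta_\mu(x,y)\,[P_x,P_y].\]
This pairing is alternating and multiplicative in each variable, and depends only on $xM$ and $yM$. If $\rho'$ extends $\rho$ to a subgroup $J$, and $x\in H_\mu$ satisfies $[x,J]\leq M$, then
\begin{equation}\label{beta}
\rho'(xyx^{-1})=\beta_\mu(x,y)\,P_x\rho'(y)P_x^{-1}\qquad(y\in J).
\end{equation}

\subsection{The global and local conditions}\label{sLie}

Let $\bG$ be a simple simply connected group over $\FF=\overline{\FF}_p$. Let $E(\bG)$ be generated by the standard $p$-power Frobenius $\varphi$ and the graph automorphisms, and let $F$ be the product of $\varphi^f$ with a graph automorphism. Choose a regular embedding $\bG\leq\wt\bG$ to which the action of $E(\bG)$ extends. Put $q=p^f$, $G=\bG^F$, $\wt G=\wt\bG^F$ and $E=\mathrm C_{E(\bG)}(F)/\langle F\rangle$. For a Sylow $d$-torus $\bS$ of $(\bG,F)$, see \cite[Ch.~25]{MT}, put
\[C=\mathrm C_G(\bS),\quad N=\mathrm N_G(\bS),\quad \wt C=\mathrm C_{\wt G}(\bS),\quad \wt N=\mathrm N_{\wt G}(\bS),\quad \wh N=\mathrm N_{GE}(\bS).\]
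As $\wt G=\wt CG$, we have $\wt N=\wt CN$ and $\mathrm N_{\wt GE}(\bS)=\wt C\wh N$. Also $[\wt C,N]\leq C$. The conditions of \cite[Def.~2.2]{CS19} can be stated as follows.
\begin{description}
\item[$\Ai$.] $\Irr(G)$ has an $E$-stable $\wt G$-transversal whose members extend to their stabilizers in $GE$.
\item[$\Ad$.] Each $\wt N$-orbit in $\Irr(N)$ contains a character $\chi$ that extends to $\wh N_\chi$ and satisfies $(\wt C\wh N)_\chi=\wt C_\chi\wh N_\chi$.
\item[$\Bd$.] Maximal extendibility holds for $N\unlhd\wt N$ and for $\wt C\unlhd\wt N$. For the latter, the extensions can be chosen compatibly with conjugation by $\wt C\wh N$ and multiplication by $\Lin(\wt G/G)$.
\end{description}

\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] \textup{(\cite[Thm~2.4]{CS19})} If $\Ad$ and $\Bd$ hold for all $d\geq1$ and $G/\Z(G)$ is simple, then $G/\Z(G)$ satisfies the inductive McKay condition for all primes.
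\item[(b)] \textup{(\cite{IMN07,Ma08,S12,CS13,MS16,CS17a,CS17b,CS19})} Every non-abelian finite simple group not of type $\mathrm D_l$ or ${}^2\mathrm D_l$, $l\geq4$, satisfies that condition for all primes.
\item[(c)] \textup{(\cite[Thm~4.1]{CS17a}, \cite[Thm~A]{S25})} $\Ai$ holds in types $\mathrm A$, ${}^2\mathrm A$, $\mathrm D$ and ${}^2\mathrm D$.
\item[(d)] \textup{(Lusztig, see \cite[Thm~15.11]{CE})} For $\mathbf H$ connected reductive with Frobenius endomorphism $F$, irreducible characters of $\mathbf H^F$ have multiplicity-free restrictions to $[\mathbf H,\mathbf H]^F$.
\end{enumerate}
\end{theorem}

In (c), the group $\mathrm D_4(2)$ with its exceptional multiplier is covered by Lemma \ref{ext}(a),(d), since it has no outer diagonal automorphisms and $E\cong\mathcal S_3$.

\subsection{A criterion for $\Ad$ and $\Bd$}

For $\xi\in\Irr(C)$ define
\[N^0_\xi=\{n\in N_\xi\mid\beta_\xi(t,n)=1\text{ for all }t\in\wt C_\xi\}\unlhd\wh N_\xi,\qquad R_\xi=N^0_\xi/C .\]
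We call $R_\xi$ the \emph{relative Weyl group} of $\xi$.

\begin{prop}\label{crit}
Let $\TT$ be an $\wh N$-stable $\wt C$-transversal in $\Irr(C)$. Suppose that for each $\xi\in\TT$
\begin{enumerate}
\item[(i)] $\xi$ extends to $\wh N_\xi$, and
\item[(ii)] maximal extendibility holds for $R_\xi\unlhd\wh N_\xi/C$.
\end{enumerate}
Then $\Ad$ and $\Bd$ hold.
\end{prop}

\begin{proof}
Choose the extensions $\Lambda_\xi$ in (i) $\wh N$-equivariantly, and use the same symbol for their restrictions. The group $N_\xi/N_\xi^0$ is abelian, and its linear characters are the $\beta_\xi(t,\cdot)$ with $t\in\wt C_\xi$. By \eqref{beta}, the $\wt C_\xi$-conjugates of $\Lambda_\xi|_{N_\xi}$ are its products with these characters.

\emph{Condition $\Ad$.} Each $\wt N$-orbit in $\Irr(N)$ contains a character $(\Lambda_\xi\tau')^N$ with $\xi\in\TT$ and $\tau'\in\Irr(N_\xi/C)$. Let $\tau\in\Irr(R_\xi)$ lie under $\tau'$, let $I$ be its stabilizer in $\wh N_\xi$, and let $\wh\tau$ extend $\tau$ to $I/C$. The irreducible characters of $N_\xi/C$ over $\tau$ form a single $\Lin(N_\xi/N^0_\xi)$-orbit. So our $\wt N$-orbit contains
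\[\chi=\big((\Lambda_\xi\wh\tau)|_{I\cap N}\big)^N,\]
which has the extension $(\Lambda_\xi\wh\tau)^{IN}$.

Suppose $\chi^{tx}=\chi$ with $t\in\wt C$ and $x\in\wh N$. Then $\xi^t$ lies under $\chi^{x^{-1}}$, so it belongs to $\TT$ and equals $\xi$. After multiplying $x$ by an element of $N$, we may assume that $x$ fixes $\xi$ too. Then $tx$ fixes the Clifford correspondent of $\chi$ over $\xi$. Since $t$ fixes the character $\Lambda_\xi\tau$ of $N_\xi^0$ and $x$ fixes $\Lambda_\xi$, the character $\tau^x$ is $N_\xi$-conjugate to $\tau$. Thus $x\in IN$. Hence $\wh N_\chi=IN$ and $(\wt C\wh N)_\chi=\wt C_\chi\wh N_\chi$.

\emph{Condition $\Bd$.} Each $\wt\xi\in\Irr(\wt C)$ lies over a unique $\xi\in\TT$. By Theorem \ref{known}(d), its Clifford correspondent $\xi'\in\Irr(\wt C_\xi)$ extends $\xi$. An element of $N$ fixes $\wt\xi$ if and only if it fixes $\xi$ and $\xi'$, so $\wt N_{\wt\xi}=\wt CN^0_\xi$ by \eqref{beta} and Gallagher's theorem. Take representations $\rho'$, $\rho''$ affording $\xi'$, $\Lambda_\xi$ and agreeing on $C$. By \eqref{beta}, $tn\mapsto\rho'(t)\rho''(n)$ is a representation of $\wt C_\xi N^0_\xi$. If $\kappa$ is its character, then $\kappa^{\wt CN^0_\xi}$ extends $\wt\xi$. This extension is determined by $\wt\xi$ and $\Lambda_\xi$, so it has both compatibility properties.

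It follows that every irreducible character of $\wt N$ has the form $(\kappa\tau)^{\wt N}$ with $\tau\in\Irr(R_\xi)$. By Mackey's formula its restriction to $N$ is
\[\sum_{t\in\wt C/\wt C_\xi}\big((\Lambda_\xi\,\tau^{N_\xi})^N\big)^t .\]
Here $\tau^{N_\xi}$ is multiplicity-free by (ii), because $N_\xi/N^0_\xi$ is abelian. Different summands lie over different $N$-orbits in $\Irr(C)$, because $\TT$ is an $N$-stable transversal. So the sum is multiplicity-free, which gives maximal extendibility for $N\unlhd\wt N$.
\end{proof}

\section{Sylow $d$-tori in the Clifford algebra}\label{cPin}

\subsection{Pin groups}

Let $V$ be the $\FF$-space with basis $e_{\pm1},\dots,e_{\pm l}$ and quadratic form $\sum_{j=1}^l x_jx_{-j}$, where $l\geq4$. In its Clifford algebra, the vectors of square $1$ generate the group $\Pin(V)$, whose even part is $\bG=\Spin(V)$. The natural surjection $\pi\colon\Pin(V)\to\mathrm O(V)$ has kernel $\{\pm1\}$. Let $\bT\leq\bG$ be the preimage of the diagonal torus. We allow $p=2$, in which case $-1=1$ in $\Pin(V)$.

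For a non-degenerate subspace $V'$ of even dimension we use two sign rules.
\begin{itemize}
\item Elements of $\Pin(V')$ and $\Pin(V'^\perp)$ anticommute if both are odd, and commute otherwise.
\item A preimage of $-\mathrm{id}_{V'}$ is central in $\Spin(V')$ and anticommutes with the odd elements of $\Pin(V')$.
\end{itemize}

The map $\varphi$ raises coordinates to the $p$-th power. The $\varphi$-fixed involution $\gamma=e_l+e_{-l}$ induces the graph automorphism of $\bG$, for a suitable pinning over $\FF_p$. So
\[\bG\rtimes\langle\gamma,\varphi\rangle=\Pin(V)\rtimes\langle\varphi\rangle .\]
Let $F=\varphi^f$ if $\epsilon=1$ and $F=\gamma\varphi^f$ if $\epsilon=-1$, so that $G=\Spin_{2l}^\epsilon(q)$. Until Chapter \ref{cEnd} we form $\wh N$ with $\langle\gamma,\varphi\rangle/\langle F\rangle$ in place of $E$. This makes a difference only for $(l,\epsilon)=(4,1)$.

By Lang's theorem, every $\sigma\in\bG F$ is $\bG$-conjugate to $F$. We may therefore define $\bS$, $C$, $N$, $\wt C$, $\wt N$ from $\sigma$, and then
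\[\wh N=Y/\langle\sigma\rangle,\qquad Y=\{y\in\Pin(V)\rtimes\langle\varphi\rangle\mid y\sigma=\sigma y,\ y\bS y^{-1}=\bS\}.\]

\subsection{The choice of a Frobenius endomorphism}

Put $k=d$ for $d$ odd and $k=d/2$ for $d$ even. Let $a$ be the multiplicity of the cyclotomic polynomial $\Phi_d$ in the order polynomial $x^{l^2-l}(x^l-\epsilon)\prod_{i=1}^{l-1}(x^{2i}-1)$. \emph{We assume $a\geq1$.} Now $\Phi_d$ divides $x^{2i}-1$ exactly when $k\mid i$. It divides $x^l-\epsilon$ exactly when $k\mid l$ and $\epsilon=(-1)^{(d-1)l/k}$. Define $r=l-ak$ and $\delta_0,\delta_1\in\{0,1\}$ by
\[\delta_1\equiv(d-1)a\pmod 2,\qquad \epsilon=(-1)^{\delta_0+\delta_1}.\]
Then $r\geq0$, and $\delta_0=0$ if $r=0$.

Distribute the pairs $e_{\pm j}$ so that
\[V=V_0\perp V_1,\qquad \dim V_0=2r,\qquad V_1=U_1\perp\dots\perp U_a=U\otimes\FF^a,\]
where $U$ has a hyperbolic basis $u_{\pm1},\dots,u_{\pm k}$, and $e_{\pm l}\in V_0$ if $r>0$. For $x\in\Pin(U)$ let $x_i$ be its copy in $\Pin(U_i)$. Let $\bT_U\leq\Spin(U)$ be the preimage of the diagonal torus, with copies $\bT_i$. Choose $z\in\bT_U$ over $-\mathrm{id}_U$ and $\zeta_0\in\Spin(V_0)$ over $-\mathrm{id}_{V_0}$. Put $\zeta_1=z_1\cdots z_a$ and $\Gamma_0=\langle\gamma\rangle$. If $r=0$, read $\Spin(V_0)=\{\pm1\}$, $\zeta_0=1$ and $\Gamma_0=1$.

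By Lang's theorem in $\bT_U$, some $\varphi$-fixed $c\in\Pin(U)$ permutes the lines $\FF u_j$ by the cycle $(1,\dots,k,-1,\dots,-k)$. This element is odd. Its power $c^k$ interchanges $\FF u_j$ and $\FF u_{-j}$, so it inverts $\bT_U$ and $c^{2k}=\pm1$.

Let $\SL_a(\FF)$ act naturally on $u_j\otimes\FF^a$ for $j>0$ and contragrediently for $j<0$. As $\SL_a$ is simply connected, this action lifts to a $\varphi$-equivariant embedding in $\Spin(V_1)$. Let $\Sigma\leq\Spin(V_1)$ be the image of the group of signed permutation matrices of determinant $1$, and let $\Delta$ be its diagonal subgroup. The coroots of $\SL_a$ take values $x_ix_j^{-1}$, where $x\in\bT_U$ acts by a scalar on $\langle u_1,\dots,u_k\rangle$. Hence
\[\Delta=\langle z_iz_j^{-1}\mid 1\leq i,j\leq a\rangle .\]
An element $g\in\Sigma$ acts on $V_1$ as $\mathrm{id}_U\otimes g$. So it permutes the copies $x_i$ of any even $x$, and permutes the $c_i$ up to the signs of its entries. It therefore multiplies $c_1\cdots c_a$ by $\det g=1$. Put
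\[K=\langle-1,c_1,\dots,c_a\rangle\rtimes\Sigma\ \leq\ \Pin(V_1)^\varphi .\]
On the basis lines of $V_1$, the group $K$ induces $W=(\mathbb Z/2k)\wr\mathcal S_a$, with kernel $\pm\Delta$. Parity defines a character $\sgn$ of $W$, equal to $-1$ on each $c_i$ and trivial on $\mathcal S_a$.

Now set
\[w_0=\gamma^{\delta_0},\qquad
w_1=\begin{cases}c_1^2\cdots c_a^2&d\text{ odd},\\ c_1\cdots c_a\,\zeta_1^{a-1}&d\text{ even},\end{cases}\qquad
\sigma=(w_0\zeta_1^{\delta_0})(w_1\zeta_0^{\delta_1})\,\varphi^f .\]
The parity of $w_i$ is $\delta_i$, so $\sigma\in\bG F$.

\begin{lem}\label{sigma}
\begin{enumerate}
\item[(a)] For $i=0,1$, the element $\sigma$ acts on $\Pin(V_i)$ as $w_i\varphi^f$. It centralizes $K$ and $\Gamma_0$.
\item[(b)] Some $\varphi_1\in\{\varphi,\zeta_0\varphi,\zeta_1\varphi\}$ commutes with $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By the sign rules, $w_0\zeta_1^{\delta_0}$ centralizes $\Pin(V_1)$ and $w_1\zeta_0^{\delta_1}$ centralizes $\Pin(V_0)$. This gives the first claim. Both forms of $w_1$ commute with $\Sigma$. They also commute with each $c_i$, since conjugation by $c_i$ multiplies both $c_1\cdots c_a$ and $\zeta_1^{a-1}$ by $(-1)^{a-1}$. This proves (a).

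Since $\varphi(z)=\pm z$ and $a(a-1)$ is even, $\varphi$ fixes $w_1$. Write $\varphi(\zeta_i)=(-1)^{b_i}\zeta_i$. Then
\[\varphi\sigma\varphi^{-1}=(-1)^{b_0\delta_1+b_1\delta_0}\sigma,\qquad \zeta_i\sigma\zeta_i^{-1}=(-1)^{\delta_i+fb_i}\sigma .\]
If $\delta_i\equiv fb_i\pmod2$ for both $i$, the first exponent is even. So if $\varphi$ does not commute with $\sigma$, then one of the $\zeta_i\varphi$ does.
\end{proof}

\subsection{The normalizer}

On each $\bT_i$, the map $\sigma$ acts as $c^{2k/d}\varphi^f$ does on $\bT_U$. We denote the latter action by $\sigma$ too. The order polynomial of $\bT_U$ is $x^k+(-1)^d$, and $\pi(\bT_U)^\sigma$ is cyclic. So the Sylow $d$-torus $\bS$ of $\bT_1\cdots\bT_a$ has order polynomial $\Phi_d^a$ and is a Sylow $d$-torus of $(\bG,\sigma)$.

\begin{lem}\label{norm}
We have $\bL:=\mathrm C_\bG(\bS)=\Spin(V_0)\bT_1\cdots\bT_a$ and
\[Y=CK\Gamma_0\langle\varphi_1\rangle,\qquad Y/C=W\times\Gamma_0\times\langle\varphi_1\rangle .\]
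\end{lem}

\begin{proof}
The rational character space of the Sylow $d$-torus of $\bT_U$ is $\mathbb Q[x]/(\Phi_{2k})$, with $c$ acting as $x$. The weights of $U$ correspond to the $2k$ powers of $x$. So the weights of $\bS$ on the basis lines of $V_1$ are non-zero and distinct. This gives $\bL$.

It also shows that an element $y\in Y\cap\Pin(V)$ preserves $V_0$ and induces a signed permutation of those lines. This permutation commutes with that of $w_1$, which has $a$ negative $k$-cycles if $d$ is even, and $a$ positive cycles of odd length $k$ if $d$ is odd. In both cases the centralizer in the group of signed permutations has order $(2k)^aa!$, so it equals $W$. Thus $y\in\bL K\Gamma_0$. The rest follows from Lemma \ref{sigma}, since $K$, $\Gamma_0$ and $\varphi_1$ normalize $\bS$ and commute with one another modulo $\pm1$.
\end{proof}

The group $N/C$ is the even part of $W\times\Gamma_0$. Projection identifies it with $W$ if $r>0$, and with $\ker(\sgn)$ if $r=0$. With this identification,
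\begin{equation}\label{central}
N/C\leq W\leq\wh N/C=W\,\Z(\wh N/C).
\end{equation}

We shall also need the elements that are $\sigma$-fixed up to sign. Let $A$, $A_0$ and $B$ consist of the $x$ with $\sigma(x)=\pm x$ in $\bL$, $\Spin(V_0)$ and $\bT_U$ respectively, and write $\sigma(x)=\eta(x)x$. Then
\[A=A_0B_1\cdots B_a\]
is a central product over $\{\pm1\}$, and $C$ is the kernel of $\eta$ on $A$. For $p$ odd, Lang's theorem shows that the character $\eta$ is non-trivial on the central subgroup $B_1$. So $A=CB_1$ for all $p$, and each $\xi\in\Irr(C)$ has an extension
\begin{equation}\label{hat}
\wh\xi=\wh\psi\cdot\theta\in\Irr(A),\qquad\wh\psi\in\Irr(A_0),\qquad\theta=(\theta_1,\dots,\theta_a)\in\Lin(B)^a .
\end{equation}
Its only extensions to $A$ are $\wh\xi$ and $\eta\wh\xi$. We call $\xi$ a \emph{spin character} if $-1\notin\ker\xi$, which forces $p$ to be odd.

\section{Extending characters of $C$}\label{cExt}

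\subsection{The transversal}

Put $G_0=\Spin(V_0)^\sigma$ and $G_1=(\bT_1\cdots\bT_a)^\sigma$.

\begin{lem}\label{trans}
There is a $\Gamma_0\langle\varphi\rangle$-stable $\wt C$-transversal $\TT_0$ in $\Irr(G_0)$ whose members extend to their stabilizers in $G_0\rtimes(\Gamma_0\times\langle\varphi\rangle)$. The set $\TT$ of irreducible characters of $C$ lying over some member of $\TT_0$ is an $\wh N$-stable $\wt C$-transversal.
\end{lem}

\begin{proof}
If $r\leq1$, then $\wt C$ is abelian. Take $\TT_0=\Irr(G_0)$ and use Lemma \ref{ext}(b).

If $r\geq2$, then $\Spin(V_0)\leq\mathrm C_{\wt\bG}(\bS)$ is a regular embedding, and $\sigma$ acts on $\Spin(V_0)$ as $\gamma^{\delta_0}\varphi^f$. For $r\geq3$, Theorem \ref{known}(c) provides $\TT_0$. It also does so for $r=2$ and $\delta_0=1$, where $G_0=\SL_2(q^2)$ and $\gamma$, $\varphi$ act as field automorphisms. For $r=2$ and $\delta_0=0$ we have $G_0=\SL_2(q)^2$, with $\gamma$ interchanging the factors. Here take the square of a transversal for $\SL_2(q)$ and use Lemma \ref{ext}(c).

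The set $\TT$ is $Y$-stable by Lemma \ref{norm}, since $K$ centralizes $G_0$. By Theorem \ref{known}(d), the restriction of any $\wt\xi\in\Irr(\wt C)$ to $G_0$ contains exactly one member of $\TT_0$, with multiplicity one. So exactly one constituent of $\wt\xi|_C$ lies in $\TT$.
\end{proof}

\subsection{The extensions}

\begin{prop}\label{main}
Every $\xi\in\TT$ extends to $\wh N_\xi$.
\end{prop}

\begin{proof}
It suffices to extend $\xi$ to $Y_\xi$. The central element $\sigma$ then acts by a scalar, which we make $1$ by multiplying with a linear character of $Y/(Y\cap\Pin(V))\cong\mathbb Z$.

\medskip
(1) \emph{Suppose that $\xi$ is a spin character.} Take $\wh\xi$ as in \eqref{hat}. Then $\sigma$ interchanges $\wh\xi$ and $\eta\wh\xi$, so $Y_\xi=Y_{\wh\xi}\langle\sigma\rangle$. As $\sigma$ is central in $Y$, it is enough to extend $\wh\xi$ to its stabilizer in the group
\[H=AK\Gamma_0\langle\varphi\rangle\geq Y .\]
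The numbers $\theta_i(z)$ agree up to sign, and conjugation by $c_i\in Y$ changes the sign of the $i$-th one only. So we may assume that they are equal.

Write $\varphi(\zeta_0)=(-1)^{b_0}\zeta_0$ and $\varphi(z)=(-1)^bz$, and put
\[K^\circ=\langle-1,c_1^2,\dots,c_a^2\rangle\rtimes\Sigma,\qquad \varphi'=\gamma^{b_0}(c_1\cdots c_a)^b\varphi .\]
Then $\varphi'$ centralizes $K^\circ$, $\zeta_0$ and all $z_i$. Hence $H^\circ=AK^\circ\langle\varphi'\rangle$ preserves the scalars by which $\zeta_0,z_1,\dots,z_a$ act in a representation $\rho$ affording $\wh\xi$. The cosets of $H^\circ$ in $H$ are represented by the products of distinct elements among $c_1,\dots,c_a$ and, if $r>0$, $\gamma$. Each non-empty product changes one of these scalars. Thus $H_{\wh\xi}\leq H^\circ$.

Choose a linear character of the abelian group $\langle-1,c^2\rangle$ that is non-trivial on $-1$. The product of its $a$ copies extends to a linear character $\mu$ of $K^\circ$ that is trivial on $\Sigma$. On $A\cap K^\circ=\pm\Delta$, the representation $\rho$ is the scalar $\mu$, because $\rho(z_iz_j^{-1})=1$. Elements $y\in K^\circ_{\wh\xi}$ centralize $A_0$ and fix $\theta$, so $\rho(yxy^{-1})=\rho(x)$ for $x\in A$. Therefore
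\[xy\longmapsto\rho(x)\mu(y)\qquad(x\in A,\ y\in K^\circ_{\wh\xi})\]
is a representation. Its character is $H_{\wh\xi}$-invariant, since $K^\circ\langle\varphi'\rangle$ fixes $\mu$. It extends to $H_{\wh\xi}$ because $H_{\wh\xi}/AK^\circ_{\wh\xi}$ is cyclic.

\medskip
(2) \emph{Suppose that $-1\in\ker\xi$.} We read all groups modulo $\{\pm1\}$. Then $M=G_0\times G_1$ has index at most $2$ in $C$, and $\xi$ lies over some $\psi\times\lambda$ with $\psi\in\TT_0$ and $\lambda\in\Lin(G_1)$.

We first extend $\lambda$ to its stabilizer in $G_1K\rtimes\langle\varphi\rangle$. On $\Delta$, the character $\lambda$ is the product of the diagonal entries indexed by a set $I\subseteq\{1,\dots,a\}$. For $p$ odd, $I$ is unique up to complement; for $p=2$ take $I=\emptyset$. The subgroup of $\Sigma$ preserving $I$ has index at most $2$ in $\Sigma_{\lambda|_\Delta}$. On it, the determinant of the $I$-block extends $\lambda|_\Delta$. This determinant equals that of the complementary block, so it is $\Sigma_{\lambda|_\Delta}$-invariant and extends to $\Sigma_{\lambda|_\Delta}$. Pull the result back along the projection $K\times\langle\varphi\rangle\to\Sigma$. Since $G_1\cap K\langle\varphi\rangle=\Delta$, Lemma \ref{ext}(b) gives the extension of $\lambda$.

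Let $Q=MK\Gamma_0\langle\varphi_1\rangle$, so that $Y=CQ$ and $C\cap Q=M$. Modulo signs, $\varphi_1$ acts on $MK\Gamma_0$ as $\varphi$. Sending $\varphi_1$ to $(\varphi,\varphi)$ therefore embeds $Q$ in
\[\big(G_0\rtimes(\Gamma_0\times\langle\varphi\rangle)\big)\times\big(G_1K\rtimes\langle\varphi\rangle\big).\]
So $\psi\times\lambda$ extends to $Q_{\psi\times\lambda}$. If $\xi|_M$ is irreducible, Lemma \ref{ext}(b) finishes the proof.

Otherwise $\xi=(\psi\times\lambda)^C$, and $C_\psi=M$ because $G_1$ is central in $C$. Suppose that $xy$ fixes $\psi\times\lambda$, with $x\in C$ and $y\in Q$. Then $\psi^x=\psi^{y^{-1}}\in\TT_0$, so $\psi^x=\psi$ and $x\in M$. Hence $Y_\xi=CQ_{\psi\times\lambda}$, and our extension of $\psi\times\lambda$ induces an extension of $\xi$ to $Y_\xi$.
\end{proof}

\section{Relative Weyl groups}\label{cWeyl}

Recall that $G(m,h,n)$ is the group of monomial $n\times n$ matrices whose non-zero entries are $m$-th roots of unity with product an $(m/h)$-th root of unity. Thus $W=G(2k,1,a)$. Call a subgroup of $W$ \emph{standard} if it is conjugate to a block diagonal product $\prod_jG(m_j,h_j,n_j)$ with $h_j\in\{1,2\}$, $h_j\mid m_j\mid2k$ and $\sum_jn_j=a$.

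\subsection{Determining the groups $R_\xi$}

By Lang's theorem, choose $t_0\in\Spin(V_0)$ with $\sigma(t_0)=\zeta_0t_0$, and $t_U\in\bT_U$ with $\sigma(t_U)=zt_U$. Take $t_0=1$ if $r=0$, and $t_0=t_U=1$ if $p=2$.

\begin{lem}\label{SO}
Let $p$ be odd and $r>0$. Every irreducible character of $\SO(V_0)^\sigma=A_0/\{\pm1\}$ is fixed by $\gamma$ or by $t_0$.
\end{lem}

\begin{proof}
We first show this for the class of an element $g\in\SO(V_0)^\sigma$. Let $\mathbf Z$ be the centralizer of $g$ in $\mathrm O(V_0)$. Its reductive quotient is a product of general linear, symplectic and orthogonal groups; apply \cite[Thm~3.1]{LS} on the generalized eigenspaces. There is one orthogonal factor for each eigenvalue $\pm1$ and each odd size of Jordan block occurring for it. Each such factor is $\sigma$-stable, and its reflections have determinant $-1$ on $V_0$.

If an orthogonal factor occurs, Lang's theorem gives an element of $\mathbf Z^\sigma$ of determinant $-1$, so $\gamma$ fixes the class of $g$. Otherwise $\mathbf Z$ is connected and contains some $x$ with $\sigma(x)=-x$. Then $\pi(t_0)x^{-1}\in\SO(V_0)^\sigma$, so $t_0$ fixes the class.

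As $[t_0,\gamma]\in A_0$, the actions of $\gamma$ and $t_0$ on class functions commute. So $(1-\gamma)(1-t_0)$ annihilates the characteristic function of every class. For an irreducible character $\chi$ this gives $\chi+\chi^{\gamma t_0}=\chi^\gamma+\chi^{t_0}$, and the claim follows by linear independence.
\end{proof}

\begin{prop}\label{R}
For every $\xi\in\Irr(C)$, the subgroup $R_\xi$ of $W$ is standard.
\end{prop}

\begin{proof}
Take $\wh\xi=\wh\psi\cdot\theta$ as in \eqref{hat}. After conjugating by $K$, we may assume that any two $\theta_i$ are equal or not $\langle c\rangle$-conjugate. Then
\[W_\theta=\prod_\vartheta G(m_\vartheta,1,n_\vartheta),\]
where $\vartheta\in\Lin(B)$ occurs $n_\vartheta$ times in $\theta$ and has a stabilizer of order $m_\vartheta$ in $\mathbb Z/2k$. As $c^k$ inverts $B$, the number $m_\vartheta$ is even exactly when $\vartheta^2=1$.

Let $t'$ be the product of the $a$ copies of $t_U$, and put $t=t_0t'$. By Lang's theorem in $\Z(\wt\bG)$, the group $\wt C$ agrees modulo $\Z(\wt\bG)$ with
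\[\{x\in\bL\mid x^{-1}\sigma(x)\in\Z(\bG)\}=A\langle t\rangle,\qquad t^2\in A .\]
So we may compute $R_\xi$ with $A\langle t\rangle$ in place of $\wt C$. The group $A$ fixes $\xi$. By \eqref{beta}, an element $n\in N_\xi$ satisfies $\beta_\xi(A,n)=1$ exactly when it fixes $\wh\xi$. Since $t$ centralizes $B_1$, it cannot interchange two distinct extensions $\wh\xi$ and $\eta\wh\xi$. So $t$ fixes $\xi$ exactly when $t_0$ fixes $\wh\psi$. In that case, for $n=y\gamma^j\in N_{\wh\xi}$ with $y\in K$ and $\gamma^j\in\Gamma_0$,
\[\beta_\xi(t,n)=\beta_{\wh\psi}(t_0,\gamma^j)\,\nu(y),\qquad\text{where }\nu(y)=\theta([t',y]).\]
Here $\nu$ is a linear character of $W_\theta$. It is trivial on permutations because $\Sigma$ centralizes $t'$, and $\nu^2=1$ because $t'^2\in B_1\cdots B_a$. Also $(-1)^j=\sgn(y)$. Hence $R_\xi$ is the common kernel in $W_\theta$ of the following characters:
\begin{enumerate}
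\item[(i)] $\sgn$, if $r=0$ or $\gamma$ does not fix $\wh\psi$;
\item[(ii)] one of $\nu$ and $\nu\sgn$, if $t_0$ fixes $\wh\psi$.
\end{enumerate}
They are trivial on each factor with $m_\vartheta$ odd. On a factor with $m_\vartheta$ even, each is trivial or has kernel $G(m_\vartheta,2,n_\vartheta)$. So we are done if at most one $m_\vartheta$ is even.

This is the case for $p=2$, where $|B|$ is odd. It is also the case for a spin character $\xi$. Indeed $B/\{\pm1\}$ is cyclic, so at most two $\vartheta$ satisfy $\vartheta^2=1$ and $\vartheta(-1)=-1$. The element $c$ fixes neither, since $czc^{-1}=-z$, so they are conjugate.

Finally let $p$ be odd and $-1\in\ker\xi$. The relevant $\vartheta$ with $\vartheta^2=1$ are $1$ and $\eta$, both fixed by $c$. Accordingly $\sgn=s_1s_\eta$ on $W_\theta$, where $s_\vartheta$ agrees with $\sgn$ on the factor of $\vartheta$ and is trivial on the others. We have
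\[\sigma([t_U,c])=[zt_U,c]=-[t_U,c],\]
so $\eta([t_U,c])=-1$ and $\nu=s_\eta$. Thus the character in (ii) is $s_\eta$ or $s_1$. By Lemma \ref{SO}, or because $t_0=1$ when $r=0$, (i) never occurs without (ii). So $R_\xi$ is the common kernel of a subset of $\{s_1,s_\eta\}$, and is standard.
\end{proof}

\subsection{Extending their characters}

\begin{lem}\label{wr}
If $R\leq W$ is standard, then maximal extendibility holds for $R\unlhd\mathrm N_W(R)$.
\end{lem}

\begin{proof}
We may assume $R=\prod_jR_j$ with $R_j=G(m_j,h_j,n_j)$. The blocks are the orbits of $R$ on the coordinates, so $\mathrm N_W(R)$ permutes the $R_j$. Conjugate factors have the same degree and diagonal subgroup, hence are equal as matrix groups. So $\mathrm N_W(R)$ is a direct product of wreath products of the groups $N_j=\mathrm N_{G(2k,1,n_j)}(R_j)$ with symmetric groups.

The commutator of a diagonal element of $N_j$ with a transposition lies in $R_j$. So the ratios of its entries are $m_j$-th roots of unity. Thus $N_j$ is contained in the product of $G(m_j,1,n_j)$ with the scalars, and $|N_j:R_j\Z(N_j)|\leq2$. Now apply Lemma \ref{ext}(a) and (c).
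\end{proof}

\section{The local conditions and McKay's equality}\label{cEnd}

\subsection{Proof of Theorem \ref{thC}}

If $a=0$, then $\bS=1$ and the conditions follow from Theorem \ref{known}(c) and (d). Let $a\geq1$ and take $\TT$ from Lemma \ref{trans}. Assumption (i) of Proposition \ref{crit} is Proposition \ref{main}. Assumption (ii) follows from Proposition \ref{R} and Lemma \ref{wr}: by \eqref{central}, the normalizer of $R_\xi$ in $\wh N/C$ is the product of $\mathrm N_W(R_\xi)$ with a central subgroup. This proves the theorem unless $(l,\epsilon)=(4,1)$.

In that case we must verify (i) and (ii) for the group $\wh N^+$ formed with triality, in which $\wh N$ has index $3$. Here $d\in\{1,2,3,4,6\}$ and $r\leq1$, so $\bL=\bT$ and $\TT=\Irr(C)$. We apply Lemma \ref{ext}(d). For $s\neq3$, every $s$-subgroup of $\wh N^+$ is conjugate into $\wh N$, where (i) and (ii) are known for all $\xi\in\Irr(C)$. This leaves $s=3$.

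Let $W^+=W(\mathrm D_4)\rtimes\mathcal S_3$, of order $2^7\cdot3^2$, and let $w\in W^+$ be the image of $\sigma\varphi^{-f}$. By Lang's theorem, $\wh N^+/C$ is the product of $\mathrm C_{W^+}(w)$ with the central subgroup $Z$ generated by the image of $\varphi$. If $3\nmid|R_\xi|$, then (ii) at $3$ is automatic. Otherwise the index of $R_\xi Z$ in $\wh N^+/C$ is not divisible by $9$, and Lemma \ref{ext}(a) applies.

For (i), the extended Weyl group \cite{T66} and the graph automorphisms generate a $\varphi$-fixed group mapping onto $W^+$ with a $2$-group as kernel. A Sylow $3$-subgroup of $\mathrm C_{W^+}(w)$ lifts isomorphically to a subgroup $P$ of it, and $P$ is abelian. The number of lifts of $w$ is a power of $2$, so $P$ centralizes one of them, say $\dot w$. As $\sigma$ is $\bT$-conjugate to $\dot w\varphi^f$, a conjugate of $P\times\langle\varphi\rangle$ maps to an abelian subgroup $J\leq\wh N^+$ with $3\nmid|\wh N^+:CJ|$. Every character in $\Irr(C)$ is linear, so it extends to its stabilizer in $CJ$ by Lemma \ref{ext}(b). Every $3$-subgroup of $\wh N^+$ is conjugate into $CJ$, and (i) follows. \qed

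\subsection{Proof of Theorems \ref{thA} and \ref{thB}}

By Theorem \ref{thC} and Theorem \ref{known}(a),(b), all non-abelian finite simple groups satisfy the inductive McKay condition for all primes. Theorem \ref{thA} is then the conclusion of the reduction theorem of \cite{IMN07}.

Under the same hypothesis, \cite[Thm~B]{Ro23} gives the following for any finite groups $X\unlhd H$ and any Sylow $\ell$-subgroup $S$ of $X$. There is an $\mathrm N_H(S)$-stable subgroup $M$ with $\mathrm N_X(S)\leq M\leq X$, proper unless $S\unlhd X$, and an $\mathrm N_H(S)$-equivariant bijection $\chi\mapsto\chi'$ from $\Irr_{\ell'}(X)$ to $\Irr_{\ell'}(M)$ with
\[(H_\chi,X,\chi)\geq_c(M\mathrm N_H(S)_\chi,M,\chi').\]
Start with $H=X\rtimes\Gamma$, and repeat with $M\unlhd M\mathrm N_H(S)$ until $\mathrm N_X(S)$ is reached. Since $\geq_c$ is transitive and $\mathrm N_H(S)=\mathrm N_X(S)\rtimes\Gamma$, the composite bijection proves Theorem \ref{thB}. \qed

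\begin{thebibliography}{IMN07}

\bibitem[BS20]{BS20} J. Brough and B. Sp\"ath, On the Alperin--McKay conjecture for simple groups of type A. \emph{J. Algebra} \textbf{558} (2020), 221--259.

\bibitem[CE]{CE} M. Cabanes and M. Enguehard, \emph{Representation Theory of Finite Reductive Groups}. Cambridge University Press, 2004.

\bibitem[CS13]{CS13} M. Cabanes and B. Sp\"ath, Equivariance and extendibility in finite reductive groups with connected center. \emph{Math. Z.} \textbf{275} (2013), 689--713.

\bibitem[CS17a]{CS17a} M. Cabanes and B. Sp\"ath, Equivariant character correspondences and inductive McKay condition for type A. \emph{J. Reine Angew. Math.} \textbf{728} (2017), 153--194.

\bibitem[CS17b]{CS17b} M. Cabanes and B. Sp\"ath, Inductive McKay condition for finite simple groups of type C. \emph{Represent. Theory} \textbf{21} (2017), 61--81.

\bibitem[CS19]{CS19} M. Cabanes and B. Sp\"ath, Descent equalities and the inductive McKay condition for types B and E. \emph{Adv. Math.} \textbf{356} (2019), 106820.

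\bibitem[CS26]{CS26} M. Cabanes and B. Sp\"ath, The McKay Conjecture on character degrees. \emph{Ann. of Math. (2)} \textbf{203} (2026), no.~3. Section numbers refer to arXiv:2410.20392.

\bibitem[Is]{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}. Academic Press, 1976.

\bibitem[IMN07]{IMN07} I. M. Isaacs, G. Malle and G. Navarro, A reduction theorem for the McKay conjecture. \emph{Invent. Math.} \textbf{170} (2007), 33--101.

\bibitem[LS]{LS} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras}. American Mathematical Society, 2012.

\bibitem[Ma08]{Ma08} G. Malle, The inductive McKay condition for simple groups not of Lie type. \emph{Comm. Algebra} \textbf{36} (2008), 455--463.

\bibitem[MS16]{MS16} G. Malle and B. Sp\"ath, Characters of odd degree. \emph{Ann. of Math. (2)} \textbf{184} (2016), 869--908.

\bibitem[MT]{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}. Cambridge University Press, 2011.

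\bibitem[MK72]{MK72} J. McKay, Irreducible representations of odd degree. \emph{J. Algebra} \textbf{20} (1972), 416--418.

\bibitem[N]{N} G. Navarro, \emph{Character Theory and the McKay Conjecture}. Cambridge University Press, 2018.

\bibitem[Ro23]{Ro23} D. Rossi, The McKay Conjecture and central isomorphic character triples. \emph{J. Algebra} \textbf{618} (2023), 42--55.

\bibitem[S10a]{S10a} B. Sp\"ath, Sylow $d$-tori of classical groups and the McKay conjecture, I. \emph{J. Algebra} \textbf{323} (2010), 2469--2493.

\bibitem[S10b]{S10b} B. Sp\"ath, Sylow $d$-tori of classical groups and the McKay conjecture, II. \emph{J. Algebra} \textbf{323} (2010), 2494--2509.

\bibitem[S12]{S12} B. Sp\"ath, Inductive McKay condition in defining characteristic. \emph{Bull. Lond. Math. Soc.} \textbf{44} (2012), 426--438.

\bibitem[S25]{S25} B. Sp\"ath, Extensions of characters in type D and the inductive McKay condition, II. \emph{Invent. Math.} (2025); arXiv:2304.07373.

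\bibitem[T66]{T66} J. Tits, Normalisateurs de tores. I. Groupes de Coxeter \'etendus. \emph{J. Algebra} \textbf{4} (1966), 96--116.

\end{thebibliography}
\end{document}
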